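\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}

\title{Completeness of Darboux Transformations for a Lax Integrable System in $2n$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the reach of the degree one Darboux transformation given by Ma for a Lax system containing the Takasaki equations and the self-dual Yang--Mills hierarchy. For any seed, every monic $N\times N$ Darboux matrix of degree $d$ is locally, up to a scalar, a chain of $Nd$ such transformations, with possibly moving spectral values. Solutions with a rational wave function are classified, up to gauge and transformations with constant values in $\C\cup\{\infty\}$, by reflexive modules over a polynomial ring. In four dimensions they all come from the zero solution, and any two prescribed values suffice for every $SU(N)$ instanton. In six or more dimensions there are uncountably many classes, and Darboux matrices of bounded degree with rational coefficients never generate all these solutions.
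\end{abstract}

\section{Introduction}

Ma \cite{Ma} introduced a Lax system in $2n$ dimensions which covers the Takasaki equations, the self-dual Yang--Mills (SDYM) equations and their hierarchy. His main theorem says that $\la I-H\Lambda H^{-1}$ is a Darboux matrix when $\Lambda$ is constant and diagonal and the columns of $H$ are eigenvectors of the spectral problem. He used it to build rational solutions from the zero solution, and raised the question of instanton-like solutions. The theorem does not say which Darboux matrices, or which solutions, arise by iteration.

Many solution formulas are now known \cite{GHZ,NGO,GHHN}. Non-constant spectral values go back to the instanton construction of Belavin and Zakharov \cite{BZ} and are treated systematically in \cite{CMS,MH}. The B\"acklund transformations of \cite{CFYG} generate the Atiyah--Ward ans\"atze \cite{AW} for $SU(2)$ from a solution of the Laplace equation. Very recently Li \cite{Li} obtained every instanton of rank $N$ and charge $k$ as a subquotient of a Darboux transform of the vacuum of the larger rank $N+3k$.

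The closest completeness results known to us concern lower dimensions or constant loops. Dai and Terng \cite{DT} obtained all solitons of the Ward equation in $2+1$ dimensions by B\"acklund transformations and limits. For $2\times2$ Lax pairs in $1+1$ dimensions, Li and Wang \cite{LW} classify the monic Darboux matrices of degree one and exhibit higher ones which are not products of these. Wang, Goertsches and Wang \cite{WGW} proved that projective simple elements generate the rational loop group of $GL_N(\C)$. Their elimination of nilpotent loops is the precedent for our use of an auxiliary spectral value.

In this letter we prove a converse of Ma's theorem in every degree and for every seed (Theorem \ref{factor}). Our main result is a complete invariant for Darboux equivalence of solutions with a rational wave function (Theorem \ref{main}). It identifies the orbit of the zero solution and the spectral values which each of its members requires. It also shows that constant values are sufficient exactly when $n=2$ (Theorem \ref{orbit}). In particular every instanton is reached by Ma's own formula, with no limits and no increase of the matrix size. The invariant is Ward's twistor bundle \cite{W77,W84}, allowed to have singularities and taken modulo changes along fibres of the twistor space.

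Section 2 fixes the system and the elementary steps. Section 3 proves the factorization theorem, Section 4 gives the classification with examples, and Section 5 discusses the scope of the results.

\section{Lax integrable system}

Let $n,N\ge2$ and $p,x\in\C^n$. Let $a_i(\la)\in\C[\la]$ have degree at most $M+1$, with $a_i(0)=0$, and put
\begin{equation}
L_i=\pa_{p_i}-a_i(\la)\pa_{x_i},\qquad D_i=L_i+A_i(\la),\qquad 1\le i\le n .
\end{equation}
The system of \cite{Ma} is
\begin{equation}\label{sys}
[D_i,D_j]=0,\qquad 1\le i,j\le n,
\end{equation}
for $N\times N$ matrices $A_i$ which are polynomials in $\la$ of degree at most $M$. With $a_i=\la$, the case $M=0$ gives the Takasaki equations, and the case $M=1$, $n=2$ gives the SDYM equations.

Let $K$ be either $\C(p,x)$ or the field of meromorphic functions on a domain in $\C^{2n}$. A {\it potential} is a tuple $A=(A_i)$ with entries in $K(\la)$ which satisfies (\ref{sys}). A matrix $T\in GL_N(K(\la))$ acts by $D_i\mapsto TD_iT^{-1}$, that is,
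\begin{equation}\label{act}
(T*A)_i=TA_iT^{-1}-(L_iT)T^{-1}.
\end{equation}
It is a {\it Darboux matrix} for a solution $A$ if $T*A$ is again a solution. It is a {\it gauge transformation} if it does not depend on $\la$.

A {\it place} $v$ is a monic irreducible polynomial in $K[\la]$, or $\infty$. Let $O_v$ be the ring of functions in $K(\la)$ with no pole at $v$. A matrix in $GL_N(O_v)$ is called a {\it unit at} $v$. A potential is {\it regular} at a finite place if the $A_i$ have no pole there, and regular at $\infty$ if the $A_i/a_i$ have none. A unit at $v$ preserves regularity at $v$. Every statement about regularity or eigenvectors at $\infty$ presupposes that no $a_i$ is zero.

A {\it spectral value} is either $\infty$ or an element $c\in K$ with
\begin{equation}\label{hopf}
\pa_{p_i}c=a_i(c)\,\pa_{x_i}c,\qquad 1\le i\le n.
\end{equation}
The {\it constant} values are the points of $\PP^1=\C\cup\{\infty\}$. Condition (\ref{hopf}) says that $\la-c$ divides $L_i(\la-c)$. Hence, if $A$ is regular at $c$, evaluation of $D_i$ at $\la=c$ gives commuting operators on $K^N$. At $\infty$ we evaluate $-a_i^{-1}D_i$ instead. These operators are
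\[
D_i(c)=\pa_{p_i}-a_i(c)\pa_{x_i}+A_i(c),\qquad
D_i(\infty)=\pa_{x_i}-(A_i/a_i)(\infty).
\]
An {\it eigenvector at} $c$ is a nonzero $h\in K^N$ killed by all $D_i(c)$.

\begin{lemma}\label{reg}
Let $A$ be regular at a spectral value $c$, let $\rho\in K(\la)$ have a simple zero at $c$, and let $H\in GL_N(K)$. Let $\Delta$ be diagonal with entries $\rho$ or $1$, where $\rho$ occurs only if the corresponding column of $H$ is an eigenvector at $c$. Then $(\Delta H^{-1})*A$ is regular at $c$.
\end{lemma}

\begin{proof}
The columns of $(H^{-1}*A)_i=H^{-1}(D_iH)$ which belong to eigenvectors vanish at $c$. Conjugation by $\Delta$ divides only entries of these columns by $\rho$. The remaining term involves $(L_i\rho)/\rho$, which has no pole at $c$. For $c=\infty$, divide throughout by $a_i$.
\end{proof}

Put $\ell_c=\la-c$ and $\ell_\infty=1$. An {\it elementary step with values} $\la_1,\dots,\la_N$ is a matrix
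\begin{equation}\label{step}
E=H\diag(\ell_{\la_1},\dots,\ell_{\la_N})H^{-1},\qquad H=[h_1,\dots,h_N]\in GL_N(K),
\end{equation}
where $h_s$ is an eigenvector at $\la_s$. For finite constant values this is exactly the matrix $\la I-H\Lambda H^{-1}$ of \cite[Theorem 3.1]{Ma}.

A scalar factor depending only on $\la$ has no effect in (\ref{act}). So Lemma \ref{reg}, applied to $E$ at finite places and to $E/\la$ at $\infty$, shows that a step preserves regularity at every place. If its values are finite, then $E$ is monic, and (\ref{act}) shows that it also preserves the bound $\deg A_i\le M$. A {\it chain} starting at $A$ is a sequence $E_1,\dots,E_m$ in which $E_j$ is an elementary step for $(E_{j-1}\cdots E_1)*A$.

\section{Darboux transformations}

We shall split a Darboux matrix by removing the zeros of its determinant one at a time. The difficulty is to make every factor an elementary step, and we overcome it by a correction at one auxiliary value.

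Fix $\mu\in\PP^1$. Let $t=\la-\mu$, or $t=1/\la$ if $\mu=\infty$, and let $z=1/t$. Thus $K[z]$ consists of the functions with no pole except at $\mu$. For $e\in\mathbb Z^N$ write $z^e=\diag(z^{e_1},\dots,z^{e_N})$.

We use Birkhoff factorization over the field $K$: for $X\in GL_N(K((t)))$ there are $U\in GL_N(K[z])$, $V\in GL_N(K[[t]])$ and $k_1\ge\dots\ge k_N$ such that
\begin{equation}\label{birk}
UX=z^kV.
\end{equation}
This is proved in \cite{HM} for $X\in GL_N(K[t,t^{-1}])$, and column operations over $K[[t]]$ reduce the general case to that one. The constant term of a power series $B$ is written $B(0)$.

\begin{lemma}\label{cell}
Let $B\in GL_N(K[[t]])$, and suppose that all principal minors of $B(0)$ are nonzero. For every $e\in\mathbb Z^N$ there are $U\in GL_N(K[z])$ and $V\in GL_N(K[[t]])$ with $Uz^eB=Vz^e$.
\end{lemma}

\begin{proof}
Apply (\ref{birk}) to $X=z^eBz^{-e}$. Taking determinants gives $\sum k_s=0$, and we must show that $k=0$. Otherwise some $k_s$ is negative, so a row $u$ of $U$ satisfies $uX\in tK[[t]]^N$.

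Put $y=uz^e$. Then $y_s$ contains only powers $z^r$ with $r\ge e_s$, while $(yB)_s$ contains only powers with $r<e_s$. Let $\eta z^r$ be the highest term of the row $y$, and let $J=\{s:e_s\le r\}$. The nonzero row $\eta$ is supported in $J$. The coefficient of $z^r$ in $yB$ is $\eta B(0)$, and it vanishes on $J$. So the principal minor of $B(0)$ indexed by $J$ is zero, a contradiction.
\end{proof}

Now let $c_1,\dots,c_m$ be spectral values different from $\mu$, with repetitions allowed. Each $\rho_j=\ell_{c_j}/\ell_\mu$ is a polynomial of degree one in $z$. We need two properties of a potential $A$, which will be checked in each application.
\begin{itemize}
\item[(P1)] There is $\Phi\in GL_N(K[[t]])$ with $D_i\Phi=0$ for all $i$.
\item[(P2)] If a potential $Q*A$ is regular at $c_j$, then every nonzero subspace of $K^N$ invariant under its operators $D_i(c_j)$ contains an eigenvector.
\end{itemize}

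\begin{proposition}\label{split}
Let $T$ have entries in $K[z]$, with $\det T\in K^*\rho_1\cdots\rho_m$. Suppose that $A$ and $T*A$ are regular at all $c_j$, and that {\rm (P1)} and {\rm (P2)} hold. Then there is a chain starting at $A$, in which $E_j$ has values $c_j,\mu,\dots,\mu$, such that
\begin{equation}
T=U\,\ell_\mu^{-m}E_m\cdots E_1,\qquad U\in GL_N(K[z]).
\end{equation}
If $t^dT$ is a unit at $\mu$ for some $d$, then $U$ is a gauge transformation.
\end{proposition}

\begin{proof}
{\it Step 1.} We construct $T_0=I,T_1,\dots,T_m$ with the following properties:
\begin{itemize}
\item $W_j=T_jT_{j-1}^{-1}$ and $TT_j^{-1}$ have entries in $K[z]$;
\item $\det W_j\in K^*\rho_j$;
\item $T_j*A$ is regular at $c_1,\dots,c_m$.
\end{itemize}
Given $T_{j-1}$, put $Q=TT_{j-1}^{-1}$. It intertwines the operators of $T_{j-1}*A$ and $T*A$, which are both regular at $c_j$. So the nonzero space $\ker Q(c_j)$ is invariant, and by (P2) it contains an eigenvector of $T_{j-1}*A$. Choose $H\in GL_N(K)$ with this vector as first column, and set
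\[
T_j=\diag(\rho_j,1,\dots,1)H^{-1}T_{j-1}.
\]
The first column of $QH$ is divisible by $\rho_j$, so $TT_j^{-1}$ is polynomial in $z$. Regularity follows from Lemma \ref{reg}. The three properties persist when any $T_j$ with $j\ge1$ is multiplied on the left by an element of $GL_N(K[z])$, and we now use this freedom.

{\it Step 2.} By (\ref{birk}) we may assume $T_j=z^{e(j)}G_j$, where $G_j\in GL_N(K[[t]])$ and $e(j)$ is non-increasing. The entries of $e(j)$ add up to $j$.

Write $e=e(j-1)$ and $e'=e(j)$. The matrix $z^{-e'}W_jz^e$ has no pole at $t=0$, so $(W_j)_{rs}=0$ whenever $e_s>e'_r$. If $e_k>e'_k$ for some $k$, the first $k$ columns of $W_j$ would be supported in its first $k-1$ rows. This is impossible. Hence $e\le e'$ in every entry, and $e'-e$ is a standard basis vector.

If $t^dT$ is a unit at $\mu$, then $m=Nd$. The same argument applied to $TT_m^{-1}$ then gives $e(m)=(d,\dots,d)$.

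{\it Step 3.} Each principal minor of $G_j(0)\Phi(0)g$ is a nonzero polynomial over $K$ in the entries of $g$. Since $\C$ is infinite, some $g\in GL_N(\C)$ makes all these minors nonzero, for all $j$. Replace $\Phi$ by $\Phi g$. By Lemma \ref{cell} we may change the $T_j$ once more so that
\begin{equation}\label{norm}
T_j\Phi=\Phi_jz^{e(j)},\qquad \Phi_j\in GL_N(K[[t]]).
\end{equation}
As $L_iz=0$, the matrix $\Phi_j$ solves the spectral problem of $T_j*A$. This potential is therefore regular at $\mu$, and the columns of $\Phi_j(0)$ are eigenvectors for it at $\mu$.

{\it Step 4.} Treat $j=1,\dots,m$ in turn. By (\ref{norm}),
\[
W_j=\Phi_j\,z^{e(j)-e(j-1)}\,\Phi_{j-1}^{-1}.
\]
So $W_j$ has degree one in $z$, and its leading coefficient kills $N-1$ of the columns of $\Phi_{j-1}(0)$. Call them $h_2,\dots,h_N$. As in Step 1, $\ker W_j(c_j)$ contains an eigenvector $h_1$ of $T_{j-1}*A$ at $c_j$. We have
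\[
W_jh_1=\rho_jh_1',\qquad W_jh_s=h_s'\quad(s\ge2),
\]
with nonzero $h_s'\in K^N$. Since $W_jh_1$ depends on $z$, the vector $h_1$ is not in the span of $h_2,\dots,h_N$. Thus $H=[h_s]$ is invertible, and so is $H'=[h'_s]$. It follows that $W_j=H'H^{-1}E_j/\ell_\mu$, where $E_j$ is the step (\ref{step}) with values $c_j,\mu,\dots,\mu$. Replace $T_j$ by $HH'^{-1}T_j$. This keeps the form (\ref{norm}) and gives $W_j=E_j/\ell_\mu$.

Finally, $U=TT_m^{-1}$ is polynomial in $z$ with determinant in $K^*$. If $t^dT$ is a unit at $\mu$, so is $t^dT_m$, by (\ref{norm}) and Step 2. Then $U$ has no pole at all and does not depend on $\la$.
\end{proof}

This gives the converse of Ma's theorem, with no assumption on the $a_i$, the seed, or the multiplicities of the zeros.

\begin{theorem}\label{factor}
Let $A$ be a holomorphic solution of {\rm (\ref{sys})} on a domain, and let $T=\la^dI+\cdots$ be a matrix polynomial with holomorphic coefficients. Choose $\mu\in\C$ with $\det T(\mu)\not\equiv0$. Then $T$ is a Darboux matrix for $A$ if and only if, near every point of a dense open set,
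\begin{equation}\label{prod}
(\la-\mu)^{(N-1)d}\,T=E_{Nd}\cdots E_1,\qquad
E_j=\la I-H_j\diag(c_j,\mu,\dots,\mu)H_j^{-1},
\end{equation}
for a chain of elementary steps starting at $A$. The $c_j$ are the zeros of $\det T$. In particular, if $\det T$ does not depend on $p,x$, every step has constant values.
\end{theorem}

\begin{proof}
Sufficiency follows from Section 2 and analytic continuation. For necessity, it is enough to obtain (\ref{prod}) somewhere in any given subdomain, so we may shrink the domain finitely many times.

We may assume $\det T=\prod_j(\la-c_j)$ with holomorphic $c_j$. By (\ref{act}),
\[
(L_i\det T)/\det T=\operatorname{tr}\bigl(A_i-(T*A)_i\bigr)
\]
is polynomial in $\la$. The vanishing of its residue at $c_j$ is (\ref{hopf}), so the $c_j$ are spectral values.

After shrinking, the Frobenius theorem gives a fundamental solution holomorphic in $\la$ near $\mu$, which proves (P1). An invariant subspace as in (P2) is, after shrinking, a holomorphic subbundle with a flat connection along the commuting vector fields $\pa_{p_i}-a_i(c_j)\pa_{x_i}$. It has a nonzero local parallel section. The proof of Proposition \ref{split} uses (P2) only finitely often, so we may apply it to $z^dT$. This gives (\ref{prod}) up to a gauge factor $U$, and comparison of leading coefficients gives $U=I$.
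\end{proof}

The number $Nd$ is forced by the determinant for steps of this form. A scalar factor is needed in general. For example, let $N=2$ and let $e_{12}$ be the matrix unit. Then $\la^2I-e_{12}$ is a Darboux matrix for the zero solution, and it has no monic linear factor because $e_{12}$ has no square root.

\section{Rational solutions and instantons}

From now on $K=\C(p,x)$ and $m_i=\deg a_i\ge1$. We say that $A$ is {\it of rational type} if
\begin{itemize}
\item each $A_i$ is polynomial in $\la$ of degree at most $m_i$, that is, $A$ is regular at every place;
\item there is a wave function $\Psi\in GL_N(K(\la))$ with $D_i\Psi=0$ for all $i$.
\end{itemize}
The poles of $\Psi$ in $\la$ may have any order and may move with $p,x$. The degree bound holds for the Takasaki equations, the SDYM equations and their hierarchy. Both conditions are necessary for $A$ to come from zero by a chain with rational eigenvectors.

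The common kernel of the $L_i$ in $K(\la)$ is
\[
F=\C(\la,w_1,\dots,w_n),\qquad w_i=x_i+a_i(\la)p_i ,
\]
because $L_i=\pa/\pa p_i$ in the coordinates $(\la,w,p)$. This is the function field of the twistor space $Z$, the total space of $\bigoplus_i\mathcal O(m_i)$ over $\PP^1$. Near the fibre over $\infty$ we use the coordinates $1/\la$ and $u_i=w_i/a_i$. In the coordinates $(1/\la,u,x)$ we have $-a_i^{-1}L_i=\pa/\pa x_i$.

Each irreducible hypersurface $Y\subset Z$ defines a place $v_Y$. The fibre over $\infty$, with equation $f=1/\la$, gives the place $\infty$. Any other $Y$ has an irreducible equation $f\in\C[\la,w]$, which stays irreducible in $\C[\la,w,p]=\C[\la,p,x]$. Its degree in $\la$ over $K$ equals its weighted degree, with weight $1$ for $\la$ and $m_i$ for $w_i$. By Gauss's lemma it defines a place, and
\begin{equation}\label{deg}
\deg v_Y\ge\deg f\ge1 .
\end{equation}
Let $O_Y\subset F$ be the local ring of $Y$. Put $q=x$ for the fibre over $\infty$ and $q=p$ otherwise. In both cases $O_{v_Y}$ is the localization of $O_Y[q]$ at the prime $f$. At a place which is not of the form $v_Y$, every nonzero element of $F$ is a unit.

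\begin{lemma}\label{descent}
Let a potential $A$ have a wave function $\Psi\in GL_N(K(\la))$ and be regular at $v$. If $v$ is not of the form $v_Y$, then $\Psi$ is a unit at $v$. If $v=v_Y$, then $\Psi G_Y$ is a unit at $v$ for some $G_Y\in GL_N(F)$.
\end{lemma}

\begin{proof}
In the first case $v$ is given by an irreducible $f\in\C[\la,w,p]$ which involves some $p_i$, so $f$ does not divide $L_if$. A pole of $\Psi$ of order $r>0$ would give a pole of $L_i\Psi=-A_i\Psi$ of order $r+1$, which is impossible. The same applies to $\Psi^{-1}$, since $L_i\Psi^{-1}=\Psi^{-1}A_i$.

In the second case the equations read $\pa_{q_i}\Psi=B_i\Psi$, where $B_i$ has no pole at $v$. Choose $b\in O_Y[q]$ prime to $f$ so that the $B_i$ have entries in $O_Y[q,1/b]$ and $\Psi^{\pm1}$ have entries in $F[q,1/b]$. Choose $q^0\in\C^n$ with $b(q^0)\not\equiv0\pmod f$. Put $G_Y=\Psi(q^0)^{-1}$ and $X=\Psi G_Y$.

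Suppose that $X$ has a pole of order $r>0$ at $v$. Modulo $f$, the matrix $f^rX$ is a nonzero rational function of $q$ over the field $O_Y/(f)$. It is regular at $q^0$ and vanishes there, since $X(q^0)=I$. It also solves the reduced equations, whose coefficients are regular at $q^0$. All its Taylor coefficients at $q^0$ therefore vanish, a contradiction. The same argument applies to $X^{-1}$.
\end{proof}

For solutions of rational type and constant values, the lemma gives (P1) and (P2) over $K=\C(p,x)$. Property (P1) is the case of the fibre over $\mu$. For (P2), apply the lemma to $Q*A$ and the fibre over $c_j$. Evaluation at $c_j$ gives a basis of $K^N$ consisting of eigenvectors, in which the $D_i(c_j)$ act as derivations on the coordinates. Take the reduced echelon basis of an invariant subspace. The derivatives of its vectors lie in the subspace and have zero pivot entries, so they vanish.

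We can now define the invariant. Let $S\subset\PP^1$ be nonempty, and let $P_S$ be the principal ideal domain of functions in $\C(\la)$ with poles only in $S$. The functions in $F$ with poles only along fibres over $S$ form the polynomial ring
\[
R_S=P_S[w_1/\ell_\mu^{m_1},\dots,w_n/\ell_\mu^{m_n}],\qquad \mu\in S .
\]
For $A$ of rational type, consider the $R_S$-module
\begin{equation}
\cM_S(A)=\{\psi\in K(\la)^N:\ D_i\psi=0\ \text{for all }i,\ \ \psi\text{ has no pole outside }S\}.
\end{equation}
Every solution of $D_i\psi=0$ in $K(\la)^N$ lies in $\Psi F^N$. So Lemma \ref{descent} gives
\begin{equation}\label{lattice}
\cM_S(A)=\Psi\bigcap_YG_YO_Y^N .
\end{equation}
Here $Y$ runs over the hypersurfaces other than the fibres over $S$, that is, over the height one primes of $R_S$. We may take $G_Y=I$ wherever $\Psi$ is a unit, and hence for almost all $Y$.

Recall that a finitely generated module is {\it reflexive} if it equals its double dual. Over a noetherian normal domain, the reflexive submodules of rank $N$ in $F^N$ are exactly the intersections of the kind in (\ref{lattice}), and the localization of such an intersection at $Y$ is $G_YO_Y^N$ \cite[Ch.~VII, \S4]{Bou}. Thus $\cM_S(A)$ is reflexive of rank $N$.

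Write $A\sim_S\tilde A$ if $\tilde A$ is obtained from $A$ by a chain of elementary steps with values in $S$ and rational eigenvectors, followed by a rational gauge transformation.

\begin{theorem}\label{main}
Let $S\subset\PP^1$ contain at least two points, and let $A,\tilde A$ be of rational type.
\begin{itemize}
\item[\rm(i)] $A\sim_S\tilde A$ if and only if $\cM_S(A)\cong\cM_S(\tilde A)$.
\item[\rm(ii)] Every reflexive $R_S$-module of rank $N$ is isomorphic to $\cM_S(A)$ for some $A$ of rational type.
\item[\rm(iii)] The relation $\sim_S$ is unchanged if the eigenvectors and the gauge transformation may be arbitrary local analytic functions.
\end{itemize}
\end{theorem}

\begin{proof}
Fix distinct $\mu,\nu\in S$.

(i) If $E$ has values in $S$, then $E/\ell_\mu$ is a unit at every place outside $S$. Multiplication by it is an isomorphism of the modules, and so is a gauge transformation.

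Conversely, an isomorphism has the form $\Psi\xi\mapsto\tilde\Psi C\xi$ with $C\in GL_N(F)$. The matrix $T=\tilde\Psi C\Psi^{-1}$ satisfies $T*A=\tilde A$. We claim that it is a unit at every place outside $S$. At a place not of the form $v_Y$, each of its three factors is a unit. At $v_Y$ we have
\[
T=(\tilde\Psi\tilde G_Y)(\tilde G_Y^{-1}CG_Y)(\Psi G_Y)^{-1},
\]
and localizing the isomorphism shows that the middle factor lies in $GL_N(O_Y)$. This proves the claim.

Multiply $T$ by powers of the scalars $\ell_c/\ell_\mu$, $c\in S$, until it has no pole except at $\mu$. Proposition \ref{split} gives a chain with values in $S$ from $A$ to some $A'$ of rational type, with $\tilde A=U*A'$ and $U$ a unit away from $\mu$.

It remains to remove $U$. For large $d$, the matrix $(\ell_\mu/\ell_\nu)^dU$ has its only pole at $\nu$, where it is a scalar multiple of a unit. Its determinant vanishes only at $\mu$. Apply Proposition \ref{split} again, now with auxiliary value $\nu$. By its last assertion, the remaining factor is a gauge transformation.

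(ii) Let $\cN\subset F^N$ be reflexive of rank $N$. Write its localizations as $G_YO_Y^N$, with $G_Y=I$ for almost all $Y$. Put $G_v=G_Y$ at the corresponding places, and $G_v=I$ at all other places $v\ne\mu$. Since $K[z]$ is a principal ideal domain, there is $\Psi\in GL_N(K(\la))$ such that $\Psi G_v$ is a unit at each $v\neq\mu$.

We are free to multiply $\Psi$ on the left by $GL_N(K[z])$. By (\ref{birk}) we may first assume $\Psi=z^eG$ with $G$ a unit at $\mu$. Choose $g\in GL_N(\C)$ so that the principal minors of $G(0)g$ are nonzero. By Lemma \ref{cell}, a further left multiplication makes $\Psi gz^{-e}$ a unit at $\mu$.

Now set $A_i=-(L_i\Psi)\Psi^{-1}$. This is unchanged when $\Psi$ is multiplied on the right by an element of $GL_N(F)$, so it is regular at every place. Thus $A$ is of rational type, and (\ref{lattice}) gives $\cM_S(A)=\Psi\cN$.

(iii) An analytic chain and gauge transformation give a matrix $T$ with $T*A=\tilde A$. It is rational in $\la$ with analytic coefficients. After division by a power of $\ell_\mu$, the matrices $T^{\pm1}$ have poles only in $S$. By the first part of the proof of (i), it suffices to show that $T$ is rational in $p,x$.

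The matrix $C=\tilde\Psi^{-1}T\Psi$ is killed by the $L_i$. By Lemma \ref{descent} there is a nonzero $f\in\C[\la,w]$ such that $fC$ is polynomial in $\la$. Each entry $\eta$ of $fC$ satisfies
\[
\pa_{p_i}^r\eta=a_i(\la)^r\,\pa_{x_i}^r\eta,\qquad r\ge1 .
\]
For $r>\deg_\la\eta$, comparison of degrees shows that both sides vanish. Hence $\eta$ is polynomial in $p,x$, and $T$ is rational.
\end{proof}

By Lemma \ref{descent} at $\infty$ and a gauge transformation, we can always arrange $\Psi(\infty)=I$. Then $\deg A_i<m_i$. So every class contains a solution of (\ref{sys}) for the smallest admissible $M$. For $a_i=\la$ this is a solution of the Takasaki equations.

We turn to the class of the zero solution, whose module is $R_S^N$. The lattices $G_YO_Y^N$, taken for all $Y$, define a reflexive sheaf $\cE(A)$ on $Z$. Its restriction to $\operatorname{Spec}R_S$ is $\cM_S(A)$. Let $\Sigma(A)\subset Z$ be the closed set where $\cE(A)$ is not locally free. As for any reflexive sheaf on a smooth variety, this set has codimension at least three \cite[Corollary 1.4]{Har}.

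\begin{theorem}\label{orbit}
Let $A$ be of rational type and let $S\subset\PP^1$ contain at least two points.
\begin{itemize}
\item[\rm(a)] $0\sim_SA$ if and only if $\Sigma(A)$ lies in finitely many fibres over points of $S$.
\item[\rm(b)] If $n=2$, then $0\sim_{\PP^1}A$ always holds. More precisely, $\Sigma(A)$ is finite, and $0\sim_SA$ exactly when $S$ contains the $\la$-coordinates of its points.
\item[\rm(c)] If $n\ge3$, the relation $\sim_{\PP^1}$ has uncountably many classes. Moreover, for every $d\ge1$ some solution of rational type cannot be obtained from zero by any finite product of Darboux matrices of degree at most $d$ over $K[\la]$ and their inverses. Their zeros are allowed to move.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The condition says that $\Sigma(A)$ does not meet $\operatorname{Spec}R_S$, that is, $\cM_S(A)$ is projective. By the Quillen--Suslin theorem \cite{Qui,Sus}, finitely generated projective modules over a polynomial ring over a principal ideal domain are free. Now apply Theorem \ref{main}(i).

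(b) Here $\dim Z=3$, so $\Sigma(A)$ is finite and (a) applies.

(c) Take an integer $b>Nd$, let $R=R_{\PP^1}=\C(\la)[w]$, and put
\[
f_j=w_j-\la^{b^j}\quad(j=1,2,3),\qquad
\cN=\ker\bigl((f_1,f_2,f_3):R^3\to R\bigr)\oplus R^{N-2}.
\]
A kernel of a map between free modules of finite rank is reflexive, so $\cN$ is reflexive of rank $N$. It is locally free away from the irreducible variety $X=\{f_1=f_2=f_3=0\}$. The Koszul complex presents its first summand as $R^3$ modulo one column with entries $\pm f_j$. Along $X$ this summand of rank two therefore needs three generators, so it is not free there. Translating $w_1$ by a constant moves $X$ and gives uncountably many non-isomorphic modules. The first assertion follows from Theorem \ref{main}.

Choose $A$ with $\cM_{\PP^1}(A)\cong\cN$, so that $X\subset\Sigma(A)$. Suppose that $A$ is obtained by a product as in (c). This product is a wave function of $A$, and it is a unit at every finite place of degree greater than $Nd$. By (\ref{deg}), $\cE(A)$ is then trivial outside the fibre over $\infty$ and finitely many hypersurfaces $f=0$ with $\deg f\le Nd$. One of these hypersurfaces must contain $X$. But the substitution $w_j=\la^{b^j}$, $j\le3$, sends distinct monomials of degree less than $b$ to distinct monomials. So no nonzero polynomial of degree at most $Nd$ vanishes on $X$, a contradiction.
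\end{proof}

\begin{corollary}\label{inst}
Fix distinct $\mu,\nu\in\C$. Every $SU(N)$ instanton on $\mathbb R^4$ is, up to a complex gauge transformation on a dense open set, the result of finitely many $N\times N$ transformations $\la I-H\Lambda H^{-1}$ applied to the zero solution. Every $H$ is rational, and every $\Lambda$ is diagonal with entries in $\{\mu,\nu\}$.
\end{corollary}

\begin{proof}
Take $n=2$ and $a_i=\la$, so that $Z$ is $\PP^3$ with a line removed. An instanton is the Ward transform of an algebraic vector bundle $\mathcal V$ on $\PP^3$ which is trivial on the generic line \cite{AW,ADHM}. Explicitly, pull $\mathcal V$ back by $(p,x,\la)\mapsto(\la,w)$ and choose a frame over $\PP^1_K$. Differentiation along the fibres of this map is given in that frame by the operators $D_i$ of the instanton, in a complex gauge.

A rational frame of $\mathcal V$ pulls back to a rational wave function. A rational section of $\mathcal V$ is regular along $Y$ exactly when its pull-back is regular at $v_Y$. Hence $\cE(A)\cong\mathcal V|_Z$, the set $\Sigma(A)$ is empty, and Theorem \ref{orbit}(a) applies.
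\end{proof}

In both examples below, $N=2$ and $a_i=\la$.

\medskip\noindent
{\it Example 1}: Let $n=2$ and $\kappa>0$. Regard $x,p,w$ as columns, and put
\[
x^\perp=(-x_2,x_1),\qquad \tau=\kappa+x_1p_2-x_2p_1 .
\]
The Euclidean slice is $p_1=-\bar x_2$, $p_2=\bar x_1$. The bundle of the one-instanton is the kernel of the row $(-w_2,w_1,\kappa,-\kappa\la)$ modulo the column $(w_1,w_2,\la,1)^T$. Its wave function is $I-wx^\perp/(\la\tau)$. Up to gauge and a factor $\la$, this is
\[
T=\la I-xx^\perp/\tau .
\]
Since $xx^\perp$ is nilpotent, $T$ is not itself an elementary step. For $\mu\ne0$ take $\Lambda=\diag(0,\mu)$ and
\[
H_1=\begin{pmatrix}x_1&0\\x_2&1\end{pmatrix},\qquad
H_2=\begin{pmatrix}x_1&1\\x_2-\mu\tau/x_1&x_2/x_1\end{pmatrix}.
\]
The first step takes zero to $A_i=\mu\,\pa_{x_i}(x_2/x_1)\,e_{21}$. The columns of $H_2$ are eigenvectors of this solution at $0$ and $\mu$, and
\[
(\la I-H_2\Lambda H_2^{-1})(\la I-H_1\Lambda H_1^{-1})=(\la-\mu)T .
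\]

\medskip\noindent
{\it Example 2}: For a nonzero $f\in\C[\la,w]$, put $c=-x_1/p_1$ and $r=(f/w_2)|_{\la=c}$. Since $c$ satisfies (\ref{hopf}), we have $\pa_{p_i}r=c\,\pa_{x_i}r$. It follows that
\[
\Psi=I+\frac r{w_1}\,e_{12},\qquad A_i=\frac{\pa_{x_i}r}{p_1}\,e_{12}
\]
is a solution of the Takasaki equations with a moving pole.

For $\alpha,\beta\in F$, the vector $\Psi(\alpha/w_1,\beta)^T$ is polynomial in $\la$ exactly when $\alpha,\beta\in\C[\la,w]$ and $w_1$ divides $\alpha w_2+\beta f$. Thus $\cM_{\{\infty\}}(A)$ is the module of relations among $w_1,w_2,f$. We draw three consequences.
\begin{itemize}
\item If $n=2$ and $f=f(\la)$, the part of $\Sigma(A)$ over $\C$ is $\{w=0,\ f(\la)=0\}$. Every zero of $f$ must occur in any chain with constant values from zero to $A$.
\item If $n=2$ and $f=1$, the same computation near $\infty$ gives the relations among $u_1,u_2,\la^{-2}$. So the value $\infty$ cannot be omitted from Theorem \ref{orbit}(b).
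\item If $n=3$ and $f=w_3$, then
\[
r=\frac{x_3p_1-x_1p_3}{x_2p_1-x_1p_2},
\]
and $\Sigma(A)$ contains the line $w=0$. No chain with constant values leads from zero to this solution, even with transcendental eigenvectors.
\end{itemize}

\section{Discussions and remarks}

The contrast between four and higher dimensions comes from a dimension count. A step with constant values changes $\cE(A)$ only along fibres of $Z$. For $n=2$ the singularities of this sheaf are points, and finitely many fibres contain them. For $n\ge3$ they can form a curve which crosses all the fibres.

Theorem \ref{orbit}(c) is consistent with Theorem \ref{factor}. Normalize a rational wave function by $\Psi(\infty)=I$ and clear its poles with an element of $\C[\la,w]$. After a scalar gauge transformation it is a monic Darboux matrix for the zero solution. So in every dimension each solution of rational type is reached locally, up to gauge, by steps with moving values. These values are algebraic functions of $p,x$, and part (c) shows that for $n\ge3$ the steps cannot always be chosen rational.

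We close with the limits of these results. The classification needs a rational wave function, which is stronger than rationality of $A$, as a nonzero constant diagonal potential shows. The intermediate solutions in a chain are complex and may have poles, even when the final one is a smooth unitary instanton. Theorem \ref{factor} counts the steps in terms of the degree of the Darboux matrix, but we have not determined the least number needed for an instanton of given charge.

\end{document}
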